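# Higher order elliptic operators on arbitrary variable domains. The limit problems for intermediate boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract:** We describe the limits of the hinged plate problem along an arbitrary bounded sequence of open sets in $\mathbb R^2$ or $\mathbb R^3$. The same is done for every uniformly elliptic operator of order $2m$ with the intermediate boundary conditions $H^m\cap H^{m-1}_0$. No smoothness, periodicity or topological assumption is made. A subsequence always converges in the norm resolvent sense, and the limit energy contains one extra term. This term is local, is carried by a rectifiable part of the limit boundary, and is quadratic in the two one-sided normal derivatives of order $m-1$. Up to a constant factor, it consists of two elastic clampings and one elastic hinge, whose stiffnesses are capacitary measures. We also prove a converse. When the limit set lies on one side of its boundary, the limits are exactly the problems with a strange curvature given by an arbitrary capacitary measure. The limits of Dirichlet problems of all orders are classified as well.

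**Keywords:** higher order elliptic operators, intermediate boundary conditions, hinged plates, domain perturbation, strange term, capacity

**Mathematics Subject Classification:** 35J40, 35B20, 35B27, 49J45, 31B15

## 1 Introduction

In this paper we ask which boundary value problems can be obtained from a given higher order problem by varying the domain and passing to the limit.

For second order operators with Dirichlet conditions the answer is known. Every bounded sequence of open sets has a subsequence along which the energy acquires a term $\int u^2d\mu$, where $\mu$ vanishes on sets of zero capacity, and every such measure occurs. This is the theorem of Dal Maso and Mosco [11], see also [10]. It contains the strange term of Cioranescu and Murat [7]. Our aim is a theorem of this kind for operators of order $2m\ge4$ with energy space $H^m\cap H^{m-1}_0$. For $m=2$ this is the hinged plate.

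These boundary conditions have been known to be unstable since Babuška's paradox [4, 18]. Arrieta and Lamberti [3] gave sufficient conditions for stability, and studied a flat boundary perturbed by oscillations of period $\epsilon$ and amplitude $\epsilon^\alpha$. The plate stays hinged if $\alpha>3/2$, becomes clamped if $\alpha<3/2$, and acquires a "strange curvature" if $\alpha=3/2$. Their analysis was extended to polyharmonic operators in [2, 14, 15]. The closest non-periodic result known to us is due to Bucur, Feireisl and Nečasová [6]. It concerns the slip condition for viscous fluids on domains satisfying a uniform cone condition. For higher order Dirichlet problems, Khruslov [17] and Dal Maso and Skrypnik [12] identify the limit under hypotheses on the local capacities of the removed sets.

Here the open sets are arbitrary, in dimension two or three. The limit set $\Omega$ may have cracks, infinitely many components, or a boundary of positive measure. We prove that the limit energy is always
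$$\int_\Omega (AD^mu\cdot D^mu+u^2)\,dx+\int_\Sigma q(x,\tau_+u,\tau_-u)\,d\mu .$$
Here $\Sigma$ is a rectifiable subset of $\partial\Omega$, $\tau_\pm u$ are the normal derivatives of order $m-1$ from its two sides, and $q(x,\cdot)$ is a quadratic form. The last integral is comparable to
$$\int|\tau_+u|^2d\mu_++\int|\tau_-u|^2d\mu_-+\int|\tau_+u-\tau_-u|^2d\mu_0 .$$
Conversely, all sums of this type occur when the two-sided part of the boundary consists of Lipschitz cracks. If there is no two-sided part, the classification is exact: the strange curvature of [3], with an arbitrary capacitary measure as coefficient, is the only possible effect.

The main difficulty is that the functions involved have no extension to $H^m(\mathbb R^N)$. Their derivatives of order $m-1$ jump across the boundary, and infinitely many thin layers may accumulate at one point. We use a nonlinear truncation acting on $D^{m-1}u$ and a multiscale gluing lemma. The latter is in the spirit of Whitney's spectral theorem [19] and of the cut-off constructions of Hedberg and Netrusov, see [16] and [1, Chapters 9, 10]. The pointwise description of the limit is modelled on [9]. The converse uses small holes as in [10] and small openings as in the Neumann sieve [13].

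The paper is organized as follows. Section 2 fixes the setting, and Section 3 states the results. Section 4 studies the energy space of an arbitrary open set. Section 5 contains a general compactness theorem. The form of the limit is established in Section 6, and the converse in Section 7.

## 2 Preliminaries, notation and some examples

### 2.1 Operators and energy spaces

Throughout, $N\in\{2,3\}$, $m\ge2$, and all domains $\Omega$ are open subsets of a fixed open ball $D\subset\mathbb R^N$. We put $K=\mathbb R^N\setminus\Omega$ and $d=\operatorname{dist}(\cdot,K)$. We write $\Omega_n\to\Omega$ if $d_n\to d$ uniformly. Every sequence has a convergent subsequence, and each compact subset of $\Omega$ then lies in $\Omega_n$ for large $n$. The mean of $g$ over $U$ is denoted by $\langle g\rangle_U$.

A set is *polar* if its $H^1$-capacity is zero, and "q.e." means outside a polar set. We use the following standard facts [1].

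- A set is polar if and only if, for some $0\le f\in L^2$, the function $If(x)=\int_{B(x,1)}f(y)|x-y|^{1-N}dy$ is infinite on it.
- Sets of $\sigma$-finite $\mathcal H^{N-2}$ measure are polar, and polar sets are removable for $H^1$.
- Functions in $H^1$ have Lebesgue points q.e., and the Bessel potential $G_2*\sigma$ of a finite measure is finite q.e.
- A non-polar Borel set carries a nonzero finite measure vanishing on polar sets.

A *capacitary measure* is a measure $h\sigma$, where $\sigma$ is finite and vanishes on polar sets, and $h$ is Borel with values in $[0,\infty]$. We agree that $0\cdot\infty=0$.

**Definition 2.1.** $V(\Omega)$ is the space of all $u\in C^{m-2}(\mathbb R^N)$ such that $u|_\Omega\in H^m(\Omega)$ and $D^ju=0$ on $K$ for $j\le m-2$. The derivatives $D^{m-1}u$ and $D^mu$ are taken in $\Omega$ and extended by zero. We put $\|u\|=\|D^mu\|_{L^2}$.

Call $\Omega$ *nondegenerate* if no ball centred on $K$ meets $K$ in a polar set. In this case $V(\Omega)=H^m(\Omega)\cap H^{m-1}_0(\Omega)$, see Remark 4.2. For $m=2$ nondegeneracy is no restriction, since $H^2\cap H^1_0$ does not change when the locally polar part of $K$ is added to $\Omega$.

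Let $A(x)$ be a symmetric, bounded, measurable and uniformly positive matrix on $\mathbb R^N$, acting on symmetric tensors of order $m$. We set
$$Q(u,v)=\int (AD^mu\cdot D^mv+uv)\,dx,\qquad Q(u)=Q(u,u).$$

### 2.2 Convergence of operators

A *form* is a function with values in $[0,\infty]$ that is finite on a linear subspace and quadratic there. Let $G\ge\|\cdot\|_{L^2}^2$ be a lower semicontinuous form on $L^2(\mathbb R^N)$, and let $R_Gf$ be the minimizer of $G(u)-2\int fu$. Thus $R_G$ is the inverse of the associated selfadjoint operator, extended by zero. We denote by $Q|_V$ the form equal to $Q$ on $V$ and to $\infty$ elsewhere.

We write $G_n\to G$ if $\|R_{G_n}-R_G\|\to0$. This implies convergence of the eigenvalues and of the spectral projections.

All our forms have their unit balls in one compact subset of $L^2$, by Lemma 4.1(ii). Hence $G_n\to G$ is equivalent to $\Gamma$-convergence in $L^2$, and every sequence has a subsequence converging to a form [8, Chapters 8, 11, 13]. Recall that $\Gamma$-convergence means two things:

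- $G(u)\le\liminf G_n(u_n)$ whenever $u_n\to u$ in $L^2$;
- for each $u$ there is a *recovery sequence* $u_n\to u$ with $G_n(u_n)\to G(u)$.

An increasing sequence of lower semicontinuous forms converges to its supremum.

### 2.3 Sides and slopes

**Definition 2.2.** A unit vector $\nu$ is a *side* of $\Omega$ at $x\in K$ if, for every $\delta>0$, one has $(z-x)\cdot\nu\le\delta|z-x|$ for all $z\in K$ close to $x$. Equivalently, each compact subset of $\{y\cdot\nu>0\}$ lies in $(\Omega-x)/r$ for small $r$. We denote by $Z_0$ the set of points with two non-parallel sides, by $\Sigma$ the set of the other points having a side, and by $\Sigma_2\subset\Sigma$ the set of those having two opposite sides.

**Lemma 2.3.** *The set $Z_0$ is polar, and $\Sigma$ is covered by countably many Lipschitz hypersurfaces.*

**Proof.** Split $Z_0$ into countably many pieces with the following property. There are independent unit vectors $n_1,n_2$, a number $\delta$ that is small compared with their angle, and a radius $r$ larger than the diameter of the piece, such that $(z-x)\cdot n_i\le\delta|z-x|$ for $x$ in the piece and $z\in K\cap B(x,r)$. If $x,z$ are in the same piece, symmetry gives $|(z-x)\cdot n_i|\le\delta|z-x|$ for $i=1,2$. So the piece lies in a Lipschitz graph of dimension $N-2$. The same argument with one vector applies to $\Sigma$. $\square$

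These sets are Borel, and we fix a Borel choice of a side $\nu(x)$ on $\Sigma$. The *slopes* of $u\in V(\Omega)$ are
$$\tau_\pm u(x)=\lim_{t\to0^\pm}(m-1)!\,t^{1-m}u(x+t\nu(x)),\qquad \tau u=(\tau_+u,\tau_-u).$$
By Lemma 4.3 they exist q.e. on $\Sigma$, and $\tau_-u=0$ q.e. on $\Sigma\setminus\Sigma_2$. We put $\tau u=0$ on $K\setminus\Sigma$.

**Examples.** If $\Omega$ is smooth, then $\Sigma=\partial\Omega$ and $\tau u=(\partial_\nu^{m-1}u,0)$, where $\nu$ is the inner normal. Along a smooth crack, $\tau_\pm u$ are the two one-sided normal derivatives. The set $\Sigma_2$ is empty whenever $K$ has positive upper density at each of its points, in particular when $\Omega$ is Lipschitz.

## 3 The limit problems

**Theorem 3.1.** *Let $\Omega_n\subset D$ be arbitrary open sets, and let either $V_n=V(\Omega_n)$ for all $n$ or $V_n=H^m_0(\Omega_n)$ for all $n$. Along a subsequence, $\Omega_n\to\Omega$ and $Q|_{V_n}\to(Q+F)|_{V(\Omega)}$, with*
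$$F(u)=\int_\Sigma q(x,\tau u(x))\,d\mu(x).\tag{3.1}$$
*Here $\mu$ is a finite measure vanishing on polar sets, $q$ is Borel, and each $q(x,\cdot)$ is a form on $\mathbb R^2$. Moreover, there are capacitary measures $\mu_+,\mu_-,\mu_0$ on $\Sigma$ such that $C^{-1}F_*\le F\le CF_*$, where*
$$F_*(u)=\int|\tau_+u|^2d\mu_++\int|\tau_-u|^2d\mu_-+\int|\tau_+u-\tau_-u|^2d\mu_0\tag{3.2}$$
*and $C$ depends only on $N$, $m$ and the bounds for $A$.*

Infinite values of $q$ encode essential boundary conditions. By (3.2), the only ones that can be created are $\tau_+u=0$, $\tau_-u=0$ and $\tau_+u=\tau_-u$.

**Theorem 3.2.** *Let $\Omega\subset D$ be open.*

*(i) Assume that q.e. point of $\Sigma_2$ has a neighbourhood in which $K$ is a Lipschitz hypersurface. For all capacitary measures $\mu_+,\mu_-,\mu_0$ on $\Sigma$ there are nondegenerate sets $\Omega_n\to\Omega$ such that $Q|_{V(\Omega_n)}\to(Q+F_*)|_{V(\Omega)}$.*

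*(ii) With no assumption on $\Omega$, for every capacitary measure $\mu$ on $\Sigma$ there are sets $\Omega_n\to\Omega$ such that $Q|_{H^m_0(\Omega_n)}$ converges to*
$$Q(u)+\int_\Sigma|D^{m-1}u|^2d\mu,\qquad u\in V(\Omega)\cap H^m(\mathbb R^N).\tag{3.3}$$

**Corollary 3.3.** *Let $\Sigma_2$ be polar. The limits of the intermediate problems along all sequences $\Omega_n\to\Omega$ are exactly the forms*
$$Q(u)+\int_\Sigma|\tau_+u|^2d\mu,\qquad u\in V(\Omega),$$
*with $\mu$ a capacitary measure on $\Sigma$.*

**Corollary 3.4.** *For every $\Omega$, the limits of the Dirichlet problems along all sequences $\Omega_n\to\Omega$ are exactly the forms (3.3).*

**Proof of the corollaries.** In the first case $\tau_-u=0$ q.e., so (3.1) has the stated form. In the second case the limit is finite only on $H^m(\mathbb R^N)$. For such $u$, Lemma 4.3 at the Lebesgue points of $D^{m-1}u$ gives $\tau_+u=\tau_-u$ and $|D^{m-1}u|=|\tau_+u|$ q.e. on $\Sigma$. The converse statements are Theorem 3.2. $\square$

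The three regimes found in [3] correspond, on the oscillating face, to $\mu=0$, $\mu=\infty\cdot\mathcal H^{N-1}$ and $\mu=\gamma\mathcal H^{N-1}$. At the other extreme, if $\Sigma$ is polar, then $F=0$ and there is spectral stability along every sequence $\Omega_n\to\Omega$.

**Remark 3.5.** On $\Sigma_2$, our results determine the possible forms $q$ for the intermediate problem only up to a constant factor, and the converse is proved only for Lipschitz cracks. We do not treat $N\ge4$, nor the spaces $H^m\cap H^k_0$ with $k<m-1$.

## 4 The energy space of an arbitrary open set

Fix $p=7/4$ and put $M_pf=(M|f|^p)^{1/p}$, where $M$ is the Hardy–Littlewood maximal operator. The operator $M_p$ is bounded on $L^2$. For $u\in V(\Omega)$ we write $Y=D^{m-2}u$ and
$$\omega_u(x,r)=r^{-1}\sup_{B(x,r)}|Y|,\qquad e_u(x,r)=r\,\langle|D^mu|^p\rangle_{B(x,r)}^{1/p}.$$

Let $U\subset\Omega\cap B(x,r)$ be convex and contain a ball of radius $\theta r$, and let $\xi=\langle D^{m-1}u\rangle_U$. Since $2p>N$, the Poincaré and Sobolev inequalities give, for $y,z\in\overline U$,
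$$\langle|D^{m-1}u-\xi|\rangle_U\le C_\theta e_u(x,r),\qquad |Y(y)-Y(z)-\xi\cdot(y-z)|\le C_\theta\, r\,e_u(x,r).\tag{4.1}$$

### 4.1 Estimates that do not depend on the boundary

**Lemma 4.1.** *The following hold with constants independent of $\Omega$.*

*(i) For every ball $B(x,r)$ and $y,z\in B(x,r)$,*
$$\langle|D^{m-1}u|^{2p}\rangle_{B(x,r)}^{1/2p}\le C(\omega_u+e_u)(x,2r),\qquad |Y(y)-Y(z)|\le Cr\Big(\frac{|y-z|}r\Big)^{1/7}(\omega_u+e_u)(x,2r).$$

*(ii) $\|u\|_{W^{m-1,2p}(\mathbb R^N)}\le C\|u\|$. In particular $V(\Omega)$ is a separable Hilbert space, embedded in $C^{m-2,1/7}$.*

*(iii) If $x\in K$ and $r\le1/2$, then $\omega_u(x,r)\le C\|u\|+C\int_r^4e_u(x,t)\,dt/t$.*

**Proof.** Let $h$ be a component of $Y$. On almost every line parallel to an axis, $h$ is of class $H^2$ on each interval cut out by $\Omega$, and vanishes at its endpoints. Integrate $\zeta^{2p}|h'|^{2p}$ by parts on such an interval, with $\zeta$ a cut-off function. Young's inequality gives
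$$\int\zeta^{2p}|h'|^{2p}\le C\int\big(|h\zeta'|^{2p}+\zeta^{2p}|hh''|^p\big).$$
Summing over the intervals and integrating over the lines, we get the first estimate in (i). Morrey's inequality gives the second. With $\zeta=1$ we get $\|\nabla h\|_{2p}^2\le C\|h\|_\infty\|D^2h\|_p$. Since $\|h\|_\infty\le C\|\nabla h\|_{2p}$, (ii) follows.

On almost every line as above, and on almost every ray from a given point, we have
$$|h|''\ge-|D^mu|\tag{4.2}$$
in the sense of distributions. Indeed, add to $|h|$ a second primitive of $|D^mu|$. The sum is convex where $h\neq0$, and it has a support line at each zero of $h$.

For $x\in K$, $t<2$ and almost every unit vector $\theta$, (4.2) yields
$$\frac{|h(x+t\theta)|}t\le\frac{|h(x+2\theta)|}2+\int_0^2|D^mu(x+s\theta)|\min(1,s/t)\,ds .$$
We average over $\theta$ and use Hölder's inequality on $B(x,t)$. The mean of $|h|/t$ over $\partial B(x,t)$ is then at most $C\|u\|+C\int_t^4e_u(x,s)\,ds/s$.

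Moreover, (4.2) gives $\Delta|h|\ge-N|D^mu|$. By Green's formula on $B(x,2r)$,
$$\sup_{B(x,r)}|h|\le C\langle|h|\rangle_{\partial B(x,2r)}+Cr\,e_u(x,2r).$$
This proves (iii). $\square$

**Remark 4.2.** The arguments on lines also apply to $u\in H^m(\Omega)\cap H^{m-1}_0(\Omega)$. The inequality for $\Delta|h|$ shows that $Y$ is bounded, and then $Y$ is continuous. The derivatives of order at most $m-2$ vanish q.e. on $K$, hence everywhere on $K$ if $\Omega$ is nondegenerate. Conversely, $V(\Omega)\subset H^{m-1}_0(\Omega)$ by Hedberg's theorem [16]: a function in $H^s(\mathbb R^N)$ whose derivatives of order less than $s$ have zero traces on $K$ belongs to $H^s_0(\Omega)$.

### 4.2 Existence of the slopes

We call $x\in K$ *regular* for $u$ if $\int_0^1e_u(x,t)\,dt/t<\infty$. This integral is at most $C\,I(M_pD^mu)(x)$, so q.e. point is regular. We write $\nu^{m-1}$ for the tensor power of $\nu$.

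**Lemma 4.3.** *Let $x\in K\setminus Z_0$ be regular for $u$. Then $r^{1-m}u(x+r\,\cdot)$ converges in $C^{m-2}_{\rm loc}$ to a function $u_0$. If $x\notin\Sigma$, then $u_0=0$. If $x\in\Sigma$, then*
$$u_0(y)=\tau_\pm u(x)\,\frac{(y\cdot\nu)^{m-1}}{(m-1)!}\qquad\text{for }\pm y\cdot\nu>0,$$
*and $\tau_-u(x)=0$ unless $x\in\Sigma_2$.*

*Moreover, if $u_l\to u$ in $V(\Omega)$, then $\tau u_l\to\tau u$ q.e. along a subsequence.*

**Proof.** Let $h$ be a component of $Y$ and $h_r=h(x+r\,\cdot)/r$. By regularity, $|D^mu|$ is integrable on almost every ray from $x$. By (4.2), $|h(x+t\theta)|/t$ has a limit as $t\to0^+$ for almost every $\theta$. If the limit is nonzero, $h$ has constant sign near $t=0$. So $h(x+t\theta)/t$ converges.

By Lemma 4.1 the functions $h_r$ are locally bounded and equicontinuous. Thus they converge locally uniformly to a function $h_0$, homogeneous of degree one.

Compact subsets of $\{h_0\neq0\}$ lie in $(\Omega-x)/r$ for small $r$, and $e_u(x,r)\to0$. Hence $h_0$ is linear on each component of $\{h_0\ne0\}$. It vanishes on the boundary of the component, so the component is a half-space, and its inner normal is a side.

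It follows that each component of $D^{m-2}u_0$ is a multiple of $y\cdot\nu$ on the half-spaces given by sides, and is zero elsewhere. This is the stated formula.

Finally, $|\tau u(x)|\le C\|u\|+C\,I(M_pD^mu)(x)$ by Lemma 4.1(iii). Apply this to $u_l-u$ along a subsequence with $\sum\|u_l-u\|<\infty$. $\square$

By the divergence theorem, the means of $D^{m-1}u$ over rescaled convex sets converge to the corresponding means of $D^{m-1}u_0$. We use this repeatedly.

### 4.3 Truncation of the slopes

Let $\Psi$ be the class of locally Lipschitz functions $\psi$ of the variable $\zeta=(\xi,t)\neq0$, where $\xi$ is a symmetric tensor of order $m-1$ and $t\in\mathbb R$, such that
$$|\psi|\le1,\qquad|\nabla\psi(\zeta)|\le2/|\zeta| .$$
Fix $0\le\varphi\in C_c^\infty(B(0,1/10))$ with $\varphi(0)>0$. For $y,z\in\Omega$ put
$$g(z)=\langle D^{m-1}u\rangle_{B(z,d(z)/4)},\qquad k(y,z)=d(z)^{-N}\varphi\Big(\frac{y-z}{d(z)}\Big),\qquad \chi(y)=\frac{\int k(y,z)\,\psi(g(z),d(z))\,dz}{\int k(y,z)\,dz}.$$
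We define $T_\psi u=\chi u$ in $\Omega$ and $T_\psi u=0$ on $K$. For $x\in\Sigma$ we put
$$\psi_x(a,b)=\big(\psi(a\nu^{m-1},0)\,a,\ \psi(b\nu^{m-1},0)\,b\big),$$
an entry being zero when $a$ or $b$ is zero.

**Lemma 4.4.** *We have $T_\psi u\in V(\Omega)$, and $\tau T_\psi u(x)=\psi_x(\tau u(x))$ q.e. on $\Sigma$. For almost every $y\in\Omega$,*
$$|D^mT_\psi u(y)|\le C\mathcal M(y),\qquad\mathcal M(y)=1+\sup_{r\le d(y)}\langle|D^mu|^p\rangle_{B(y,r)}^{1/p}.$$

**Proof.** Write $\zeta=(g,d)$. If $k(y,z)\ne0$, then $B(z,d(z)/4)\subset B(y,0.4\,d(y))$, and $|\zeta(z)-\zeta(y)|\le Cd\mathcal M$ by (4.1). Here and below $d$ and $\mathcal M$ are evaluated at $y$. Hence
$$|D^j\chi(y)|\le Cd^{-j}\min\big(1,\,d\mathcal M/|\zeta(y)|\big),\qquad1\le j\le m .$$
The closure of $B(y,d)$ contains a point of $K$. Applying (4.1) in this ball and integrating from that point, we get
$$|D^iu(y)|\le Cd^{m-1-i}\big(|\zeta(y)|+d\mathcal M\big),\qquad i\le m-2 .$$
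For $i=m-1$ this holds almost everywhere, by Poincaré's inequality on concentric balls. Leibniz' formula now gives the estimate.

By Lemma 4.1(ii), $D^j(\chi u)=O(d^{\,m-2-j+1/7})$ for $j\le m-2$. Thus $T_\psi u\in V(\Omega)$.

If $\tau_+u(x)=0$, then $\tau_+T_\psi u(x)=0$ because $|\chi|\le1$. If $\tau_+u(x)=a\ne0$, then $\chi(x+t\nu)\to\psi(a\nu^{m-1},0)$ as $t\to0^+$, by Lemma 4.3. The other slope is treated in the same way. $\square$

For $\delta>0$, let $T_\delta$ be the truncation given by $\psi(\zeta)=\min\{1,(|\zeta|/\delta-1)_+\}$. Then $T_\delta u=u$ where $d\ge3\delta$. Hence $T_\delta u\to u$ uniformly, and weakly in $V(\Omega)$, as $\delta\to0$.

## 5 A general compactness theorem

**Theorem 5.1.** *Let $\Omega_n\to\Omega$. Let $V_n$ be closed spaces with $H^m_0(\Omega_n)\subset V_n\subset V(\Omega_n)$, stable under multiplication by smooth functions. Along a subsequence, $Q|_{V_n}\to(Q+F)|_{V(\Omega)}$, where $F$ is a lower semicontinuous form on $V(\Omega)$ vanishing on $H^m_0(\Omega)$. Put $\mathcal D=\{F<\infty\}$.*

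*(a) The space $\mathcal D$ is stable under multiplication by smooth functions $\phi$. For $u,v\in\mathcal D$ there is a signed measure $\mu_{u,v}$ on $K\cap\overline D$ such that*
$$F(\phi u,v)=F(u,\phi v)=\int\phi\,d\mu_{u,v},$$
*and $\mu_u:=\mu_{u,u}\ge0$.*

*(b) If $u_n\in V_n$, $\|u_n\|$ is bounded and $u_n\to u$ in $L^2$, then*
$$\liminf\int\phi^2AD^mu_n\cdot D^mu_n\ \ge\ \int\phi^2AD^mu\cdot D^mu+\int\phi^2d\mu_u .$$
*For a recovery sequence the limit exists and equality holds.*

*(c) Suppose that, for large $n$, two sequences $V_n,V_n'$ have the same elements supported in an open set $O$. Then their limits satisfy $F(\phi u)=F'(\phi u)$ for $\phi\in C_c^\infty(O)$ and $u\in\mathcal D\cap\mathcal D'$.*

*(d) Let $V_n=V(\Omega_n)$ or $V_n=H^m_0(\Omega_n)$. For $u\in\mathcal D$ and $\psi\in\Psi$,*
$$T_\psi u\in\mathcal D,\qquad F(T_\psi u)\le C(1+Q(u)+F(u)),\qquad \mu_{T_\psi u}\le C\mu_u\ \text{ on }\Sigma .$$
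*The last constant depends only on $N$, $m$ and the bounds for $A$.*

**Proof.** Let $u_n\in V_n$ be bounded and converge to $u$ in $L^2$. By Lemma 4.1, $u_n\to u$ in $C^{m-2}$, $u\in V(\Omega)$, and $D^mu_n\rightharpoonup D^mu$ in $L^2(\Omega)$. For corresponding components $h_n,h$ of the derivatives of order $m-2$,
$$\int|\nabla h_n|^2=-\int_{\Omega_n}h_n\Delta h_n\ \to\ -\int_\Omega h\Delta h=\int|\nabla h|^2 .$$
Hence $u_n\to u$ strongly in $H^{m-1}(\mathbb R^N)$. Therefore
$$D^m(\phi u_n)-\phi D^mu_n\ \to\ D^m(\phi u)-\phi D^mu\quad\text{strongly in }L^2(\mathbb R^N),\tag{5.1}$$
and this limit vanishes on $K$.

Let $G$ be the $\Gamma$-limit along a subsequence, and put $F=G-Q$ on $V(\Omega)$. Then $F$ is nonnegative and lower semicontinuous. It vanishes on $C_c^\infty(\Omega)$, hence on $H^m_0(\Omega)$.

Let $u_n$ be a recovery sequence for $u\in\mathcal D$, and let $v_n\in V_n$ be bounded with limit $v$. Apply the lower bound to $u_n+tv_n$ and let $t\to0^\pm$. This gives $Q(u_n,v_n)\to G(u,v)$. By (5.1),
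$$Q(\phi u_n,v_n)-Q(u_n,\phi v_n)\to Q(\phi u,v)-Q(u,\phi v).$$
Taking for $v_n$ a recovery sequence, we find $F(\phi u,v)=F(u,\phi v)$. Taking $v_n=\phi u_n$, we then find that $\phi u_n$ is a recovery sequence for $\phi u$.

If $\phi>0$, then $F(\phi u,u)=F(\sqrt\phi\,u)\ge0$. Riesz' theorem and polarization now give (a). Statements (b) and (c) follow by considering $\phi u_n$ and using (5.1).

To prove (d), note that $T_\psi$, defined with respect to $\Omega_n$, maps $V_n$ into itself. For $H^m_0(\Omega_n)$ this follows by approximation, because $T_\psi$ preserves $C_c^\infty(\Omega_n)$. If $u_n$ is a recovery sequence, then $T_\psi u_n\to T_\psi u$ pointwise and in $L^2$. Lemma 4.4 gives the first two assertions.

Let $S\subset\Sigma$ be compact, with $\delta$-neighbourhood $S_\delta$. For large $n$ we have $d_n\le2\delta$ on $S_\delta$, and hence
$$\int_{S_\delta}|D^mT_\psi u_n|^2\le C|S_\delta|+C\int_{S_{3\delta}}|D^mu_n|^2 .$$
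Let $n\to\infty$, using (b), and then let $\delta\to0$. Since $|S|=0$, we obtain $\mu_{T_\psi u}(S)\le C\mu_u(S)$. $\square$

## 6 The form of the limit (proof of Theorem 3.1)

We call a function *tame* if it is a finite linear combination of functions $T_\delta v$ with $v\in V(\Omega)$ and $\delta>0$. We first show that tame functions are controlled near a point by their slopes at that point. We then glue local approximations, and finally identify $F$.

### 6.1 Tame functions

**Lemma 6.1.** *Let $w=\sum c_iT_{\delta_i}v_i$. Let $x\in K\setminus Z_0$ be regular for $w$ and for all $v_i$, and suppose that $\tau w(x)=0$. Then, for all small $r$,*
$$\omega_w(x,r)\le\tfrac1{16}\,\omega_w(x,4r)+C\int_0^{8r}e_w(x,t)\,\frac{dt}t,\qquad C=C(N,m).$$

**Proof.** Let $Y=D^{m-2}w$, let $J$ denote the integral, and let $y\in B(x,r)$. If $d(y)<\theta r$, Lemma 4.1(i) gives
$$|Y(y)|\le C\theta^{1/7}r\,(\omega_w+e_w)(x,4r).$$
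We fix $\theta$ so that $C\theta^{1/7}\le1/16$. It remains to treat points with $d(y)\ge\theta r$ near which $w$ is not identically zero.

For such a point and small $r$, there are an index $i$ and a ball $B(z,d(z)/4)\subset B(y,d(y)/2)$, with $d(z)\ge d(y)/2$, on which the mean of $D^{m-1}v_i$ has modulus at least $\delta_i/2$. By Lemma 4.3 applied to $v_i$, if $r$ is small, this ball meets $\{y':(y'-x)\cdot\nu'>0\}$ for some side $\nu'$ at $x$. Consequently $B(y,d(y))$ contains a ball $B'$ of radius $d(y)/8$ lying in the cone
$$\mathcal C=\{y'\in B(x,2r):(y'-x)\cdot\nu'>\theta|y'-x|/8\}.$$
For small $r$ we have $\mathcal C\subset\Omega$.

The means of $D^{m-1}w$ over $\mathcal C\cap B(x,2^{1-l}r)$ tend to zero as $l\to\infty$, because $\tau w(x)=0$. By (4.1), the sum of their successive differences is at most $CJ$. Thus $|\langle D^{m-1}w\rangle_{\mathcal C}|\le CJ$.

Since $Y(x)=0$, (4.1) gives $|Y|\le CrJ$ on $\mathcal C$, and in particular on $B'$. On $B(y,d(y))$, the function $Y$ differs from an affine map by at most $CrJ$. Hence $|Y(y)|\le CrJ$. $\square$

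### 6.2 A gluing lemma

Put $K_D=K\cap\overline D$.

**Lemma 6.2.** *Let $u,u_1,u_2,\dots$ be tame and let $Z$ be polar. For every $x\in K_D$, let $U_x$ be a neighbourhood of $x$ and $v_x$ a finite linear combination of the $u_i$. Assume that $\tau v_x(x)=\tau u(x)$ whenever $x\notin Z$.*

*Then for every $\varepsilon>0$ there are finitely many points $x_j\in K_D$ and functions $0\le\eta_j\in C_c^\infty(U_{x_j})$ such that $\sum\eta_j=1$ near $K_D$ and*
$$\Big\|\sum\eta_j(u-v_{x_j})\Big\|\le C\varepsilon .$$

**Proof.** *Step 1. A common majorant.* Put $w_x=u-v_x$. Enlarge $Z$ so that it contains $Z_0$ and the non-regular points of $u$, of the $u_i$, and of the countably many functions whose truncations define them. Choose $\tilde f\in L^2$, positive everywhere, with $I\tilde f=\infty$ on $Z$. Set
$$f=\tilde f+\sum_nn\Big(|D^mu|+\sum_{i\le n}|D^mu_i|\Big)\mathbf 1_{\{0<d<\delta_n\}} .$$
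Taking $\tilde f$ and the $\delta_n$ small, we have $\|f\|_2\le\varepsilon$. After shrinking $U_x$, we have $|D^mw_x|\le f$ on $U_x$.

Consider half-open dyadic cubes $P$ of side $\ell_P=2^{-k}$, $k\ge0$. Let $\hat P$ be the concentric ball of radius $10\ell_P$, and put
$$f_P=\max_{P'\supset P}\langle f^p\rangle_{\hat P'}^{1/p}>0 .$$
Let $c_P\ge0$ be the difference between $f_P$ and its value at the parent of $P$, with $c_P=f_P$ if $k=0$.

For $x\in K_D$, let $P_k$ be the cube of side $2^{-k}$ containing $x$. Put
$$f_k=f_{P_k},\qquad\beta_k=2^{-k}c_{P_k},\qquad t_k=\sum_{l\ge k}2^{-l}f_l,\qquad\omega_k=\omega_{w_x}(x,8\cdot2^{-k}).$$
Since $f_k$ is nondecreasing,
$$t_k\le t_{k-1}\le2t_k,\qquad t_k=2^{1-k}f_k+2\sum_{l>k}\beta_l,\qquad\sum_{l\le k}2^{-l}f_l\le2\sum_{l\le k}\beta_l .\tag{6.1}$$

If $t_0=\infty$, Lemma 4.1(iii) gives
$$\omega_k\le C_x\sum_{l\le k}\beta_l\quad\text{for large }k .\tag{6.2}$$
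If $t_0<\infty$, then $If(x)<\infty$, so $x\notin Z$. For large $k$, Lemma 6.1 and (6.1) give $\omega_k/t_k\le\frac14\omega_{k-2}/t_{k-2}+C$. Therefore, with $C_0=C_0(N,m)$,
$$\omega_k\le C_0t_k\quad\text{for large }k .\tag{6.3}$$

*Step 2. Weights.* Call $x\in P\cap K_D$ admissible for $P$ if $B(x,8\ell_P)\subset U_x$. If there are admissible points, choose one, $x_P$, and write $w_P=w_{x_P}$, in such a way that
$$\omega_P:=\omega_{w_P}(x_P,8\ell_P)\le2\inf_{x\text{ admissible}}\omega_{w_x}(x,8\ell_P)+\ell_Pf_P .$$
With $C_1=4(2C_0+1)$, define
$$\epsilon_P'=\begin{cases}1&\text{if }\omega_P\le C_1\ell_Pf_P,\\ \min(1,\ell_Pc_P/\omega_P)&\text{otherwise.}\end{cases}$$
If $P$ has no admissible point, put $\epsilon'_P=0$.

We claim that $\sum_k\epsilon'_{P_k}=\infty$ for every $x\in K_D$. Note that $x$ is admissible for $P_k$ when $k$ is large.

If $t_0=\infty$, then $\sum\beta_k=\infty$. By (6.2), $\epsilon'_{P_k}\ge c_x\beta_k/\sum_{l\le k}\beta_l$ for large $k$, and this series diverges by the Abel–Dini theorem.

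If $t_0<\infty$, then $\omega_{P_k}\le(2C_0+1)t_k$ for large $k$, by (6.3). If $t_k\le4\cdot2^{-k}f_k$ infinitely often, then $\epsilon'_{P_k}=1$ infinitely often. Otherwise (6.1) gives $t_k\le4\sum_{l>k}\beta_l$ for large $k$. Since $t_l\le t_k$ for $l>k$, every tail $\sum_{l>k}\epsilon'_{P_l}$ is then at least $\min(1,1/C_1)$. This proves the claim.

Put $\epsilon_P=\epsilon'_P$ if the sum of $\epsilon'$ over the strict ancestors of $P$ is less than $2$, and $\epsilon_P=0$ otherwise. Then $\sum_{P\ni y}\epsilon_P$ is at most $3$ for every $y$, and at least $2$ for $y\in K_D$.

Let $b_P=\epsilon_P(\omega_P/\ell_P+f_P)$. We have $b_P\le c_P+(C_1+1)\epsilon_Pf_P$, and the numbers $c_P$ telescope. Hence
$$\sum_{P\ni y}b_P\le C\sup_{P\ni y}f_P\le CM_pf(y).\tag{6.4}$$

*Step 3. The partition of unity.* Choose smooth functions $\phi_P$ with $\mathbf 1_P\le\phi_P\le\mathbf 1_{3P}$ and $|D^j\phi_P|\le C\ell_P^{-j}$. Let
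$$s_k=\sum_{\ell_P=2^{-k}}\epsilon_P\phi_P,\qquad S_k=\sum_{l<k}s_l .$$
By compactness, $S_{k_1}>1$ on $K_D$ for some $k_1$.

Let $\Phi$ be smooth and nondecreasing, with $\Phi(0)=0$ and $\Phi=1$ on $[1,\infty)$. For $\ell_P=2^{-k}$ with $k<k_1$, define
$$\eta_P=\epsilon_P\,\phi_P\int_0^1\Phi'(S_k+ts_k)\,dt .$$
Then $\sum\eta_P=\Phi(S_{k_1})\le1$, with equality near $K_D$. The support of $\eta_P$ lies in $B(x_P,4\ell_P)\subset U_{x_P}$. Since $|D^jS_k|+|D^js_k|\le C2^{kj}$ for $1\le j\le m$, we have $|D^j\eta_P|\le C\epsilon_P\ell_P^{-j}$.

*Step 4. The estimate.* Write
$$D^m\sum\eta_Pw_P=\sum\eta_PD^mw_P+\sum h_P .$$
The first sum is bounded pointwise by $f$. The function $h_P$ is supported in $3P$. The derivatives of $w_P$ up to order $m-2$ vanish at $x_P$, so Lemma 4.1(i) gives $\langle|h_P|^{2p}\rangle_{3P}^{1/2p}\le Cb_P$.

We use a duality argument of Bojarski [5]. The exponent conjugate to $2p$ is $7/5<2$. For $g\in L^2$, Hölder's inequality and (6.4) give
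$$\Big|\int g\sum h_P\Big|\le C\sum_Pb_P\int_PM_{7/5}\,g\le C\int M_pf\;M_{7/5}\,g\le C\varepsilon\|g\|_2 .$$
This proves the lemma. $\square$

### 6.3 Identification of the limit

Let $F$ be given by Theorem 5.1. With the norm $(Q+F)^{1/2}$, the space $\mathcal D$ is a Hilbert space. It is separable, because it embeds continuously in $V(\Omega)$.

By Theorem 5.1(d), $T_\delta u\rightharpoonup u$ in $\mathcal D$ for $u\in\mathcal D$. So there are tame functions $u_1,u_2,\ldots\in\mathcal D$ whose span is dense in $\mathcal D$. For a finitely supported sequence $c$, write $u_c=\sum c_iu_i$.

*Step 1. The integrand.* Choose a finite measure $\sigma$ on $K_D$ with $\mu_{u_i,u_l}=a_{il}\sigma$, where the $a_{il}$ are Borel. After a change on a $\sigma$-null set,
$$a_x(c):=\sum a_{il}(x)c_ic_l\ge0\qquad\text{for all }x\text{ and }c .$$
Choose a polar Borel set $Z$ of maximal $\sigma$-measure, outside which all $\tau u_i$ exist. Then $\sigma'=\sigma|_{K\setminus Z}$ vanishes on polar sets. For $x\notin Z$ put
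$$L(x)=\operatorname{span}\{\tau u_i(x)\},\qquad q^0(x,\xi)=\inf\{a_x(c):\tau u_c(x)=\xi\}.$$
Then $q^0(x,\cdot)$ is a form on $\mathbb R^2$, finite exactly on $L(x)$. The function $q^0$ is Borel, since
$$q^0(x,\xi)=\inf_n\,\sup_{t\in\mathbb N}\,\inf_{c\in\mathbb Q^n}\big(a_x(c)+t|\tau u_c(x)-\xi|^2\big).$$
Define $\tilde F(u)=\int q^0(x,\tau u)\,d\sigma'$ if $\tau u(x)\in L(x)$ q.e., and $\tilde F(u)=\infty$ otherwise. We shall show that $F=\tilde F$.

Clearly $\tilde F(u_c)\le F(u_c)$. By density, Lemma 4.3 and Fatou's lemma, $\tilde F\le F$ on $\mathcal D$. Applying this to the functions $\phi u$, we obtain
$$q^0(x,\tau u)\,\sigma'\le\mu_u,\qquad u\in\mathcal D .\tag{6.5}$$

*Step 2. The reverse inequality for tame functions.* Let $u$ be tame with $\tilde F(u)<\infty$, and let $\varepsilon>0$. Choose a polar Borel set $Z'\supset Z$ outside which $\tau u(x)\in L(x)$.

For $x\in Z'$ put $c(x)=0$ and $\Lambda_0(x)=\varepsilon$. For the other points $x\in K_D$ put $\Lambda_0(x)=q^0(x,\tau u(x))+\varepsilon$, and choose $c(x)$ such that
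$$\tau u_{c(x)}(x)=\tau u(x),\qquad a_x(c(x))<\Lambda_0(x).$$
We do not need $c(x)$ to be measurable.

By the Vitali–Carathéodory theorem there is a lower semicontinuous $\Lambda_1\ge\Lambda_0$ with $\int\Lambda_1d\sigma\le\int\Lambda_0d\sigma+\varepsilon$. By Lusin's theorem there are compact sets $X_n$ on which the $a_{il}$ with $i,l\le n$ are continuous, and such that
$$\Lambda=\Lambda_1+\sum_nn^2\sum_{i,l\le n}|a_{il}|\,\mathbf 1_{K_D\setminus X_n}\quad\text{satisfies}\quad\int\Lambda\,d\sigma\le\tilde F(u)+\varepsilon(2+\sigma(K_D)).$$

Every $x\in K_D$ has a neighbourhood $U_x$ such that $a_y(c(x))\le\Lambda(y)$ for $y\in U_x\cap K_D$. To see this, take $n$ such that $c(x)$ involves only indices up to $n$ and has entries bounded by $n$. For $y\notin X_n$ the inequality is immediate. On $X_n$, the function $y\mapsto\Lambda_1(y)-a_y(c(x))$ is lower semicontinuous, and it is positive at $x$ if $x\in X_n$.

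Apply Lemma 6.2 with $v_x=u_{c(x)}$, and put
$$v=\sum\eta_jv_{x_j}+\Big(1-\sum\eta_j\Big)u .$$
The last term has compact support in $\Omega$. Thus $v\in\mathcal D$ and $\|u-v\|\le C\varepsilon$. By convexity of $a_y$,
$$F(v)=\int a_y\Big(\sum\eta_j(y)c(x_j)\Big)d\sigma(y)\le\int\Lambda\,d\sigma .$$
Letting $\varepsilon\to0$, we obtain $F(u)\le\tilde F(u)$ by lower semicontinuity.

*Step 3. Pointwise effect of the truncations.* Apply Theorem 5.1(d), Step 1 and Lemma 4.4 to $T_\psi u_c$, with $c$ rational and $\psi$ in a countable subset of $\Psi$ that is dense for locally uniform convergence. Then pass to the limit in $c$ and $\psi$, and take the infimum over $c$. For all $\psi\in\Psi$ and $\xi\in\mathbb R^2$ simultaneously, we find
$$\psi_x(L(x))\subset L(x)\ \text{ q.e. on }\Sigma,\qquad q^0(x,\psi_x(\xi))\le Cq^0(x,\xi)\ \ \sigma'\text{-a.e. on }\Sigma.\tag{6.6}$$

Now let $u\in V(\Omega)$ be arbitrary with $\tilde F(u)<\infty$. Along a sequence $\delta\to0$, at q.e. point, $\tau T_\delta u$ is eventually equal to $\tau u$. By (6.6) and dominated convergence, $\tilde F(T_\delta u)\to\tilde F(u)$. Since $T_\delta u\rightharpoonup u$ and $F$ is convex and lower semicontinuous, Step 2 gives $F(u)\le\tilde F(u)$. Hence $F=\tilde F$.

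*Step 4. The formula (3.1).* For each finite measure $\rho$ on $\Sigma$ vanishing on polar sets, the space
$$\{u\in V(\Omega):\tau u(x)\in L(x)\ \rho\text{-a.e.}\}$$
is closed, by Lemma 4.3. The intersection of all these spaces is $\{u:\tau u(x)\in L(x)\text{ q.e.}\}$. By separability, countably many of them suffice. Summing the corresponding measures with suitable weights, we see that a single $\rho$ suffices.

Put $\mu=\sigma'|_\Sigma+\rho$. Define $q(x,\cdot)=(d\sigma'/d\mu)(x)\,q^0(x,\cdot)$ on $L(x)$, and $q(x,\cdot)=\infty$ outside $L(x)$. On $Z$ put $q=0$. Since $\tau u=0$ outside $\Sigma$, this gives (3.1). By (6.6),
$$q(x,\psi_x(\xi))\le Cq(x,\xi)\qquad\mu\text{-a.e.}$$

*Step 5. Comparison with (3.2).* Fix such a point $x$ and omit it from the notation. Let $|a|\ge|b|$ and $a\ne b$. The function
$$\psi(\zeta)=\frac{\big(|a-b|-|\zeta-(a\nu^{m-1},0)|\big)_+}{4|a|}$$
belongs to $\Psi$, and $\psi_x(a,b)=(\pm|a-b|/4,\,0)$. Hence $q(a-b,0)\le Cq(a,b)$. By the triangle inequality, also $q(b,b)\le Cq(a,b)$. There is a symmetric statement when $|b|\ge|a|$.

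Put $\alpha=q(1,0)$, $\beta=q(0,1)$ and $s=q(1,1)$, and suppose that $\alpha\ge\beta$. Then $s\le4\alpha$. We claim that
$$q(a,b)\asymp sa^2+\beta(a-b)^2 .$$
The upper bound is the triangle inequality. For $|b|\ge|a|$ the lower bound has just been proved. For $|a|\ge|b|$ it follows from $Cq(a,b)\ge\alpha(a-b)^2+sb^2$ and $sa^2\le2sb^2+8\alpha(a-b)^2$.

If $\alpha<\beta$, we find in the same way that $q(a,b)\asymp sb^2+\alpha(a-b)^2$. Multiplying these coefficients by $\mu$ gives $\mu_+,\mu_-,\mu_0$. The proof of Theorem 3.1 is complete. $\square$

## 7 Construction of the domains (proof of Theorem 3.2)

In case (i) put $\mathcal V(\Omega)=V(\Omega)$. In case (ii) put $\mathcal V(\Omega)=V(\Omega)\cap H^m(\mathbb R^N)$. A form on $\mathcal V(\Omega)$ is called *attainable* if it is a limit of the kind required in the theorem. By a diagonal argument, a limit of attainable forms, on sets converging to $\Omega$, is attainable.

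### 7.1 Reductions

First, $Q|_{\mathcal V(\Omega)}$ is attainable for every $\Omega$.

In case (ii), let $y_j$ be dense in $K\cap D$. By Hedberg's theorem, $H^m_0(D\setminus\{y_1,\dots,y_l\})$ consists of the functions in $H^m_0(D)$ whose derivatives up to order $m-2$ vanish at these points. These spaces decrease to $\mathcal V(\Omega)$.

In case (i), let $\Omega^*$ be the nondegenerate set obtained by adding to $\Omega$ the locally polar part of $K$, and let $y_j$ be dense in that part. The spaces $V(\Omega^*\setminus\{y_1,\dots,y_l\})$ decrease to $V(\Omega)$. In each of them the functions vanishing near the removed points are dense, again by Hedberg's theorem. So each of the corresponding forms is the limit of those obtained by removing small closed balls instead of points.

Next we simplify the extra term. On $\Sigma\setminus\Sigma_2$ we have $\tau_-u=0$, and on $\Sigma_2$ we may reverse $\nu$. By monotone convergence it suffices to attain finite sums of terms
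$$\int_S\lambda(u)^2d\sigma ,$$
where $\sigma$ is finite, vanishes on polar sets and has compact support $S\subset\Sigma$. There are two types of terms.

- Type P: $\lambda(u)=\tau_+u$.
- Type W, only in case (i): $\lambda(u)=\tau_+u-\tau_-u$, and $S\subset\Sigma_2$.

Splitting the measures into countably many pieces, and using the theorems of Egorov and Lusin, we may also assume the following four properties.

**(1)** The embedding $H^1(\mathbb R^N)\subset L^2(\sigma)$ is compact. Indeed, $G_2*\sigma$ is finite $\sigma$-a.e., so we can arrange that $\int(G_2(x-y)-t)_+d\sigma(y)\to0$ uniformly on $S$ as $t\to\infty$. By Schur's test, the operator with kernel $G_2(x-y)$ on $L^2(\sigma)$ is then a norm limit of Hilbert–Schmidt operators.

**(2)** There are a unit vector $\mathbf n$ and a radius $r_0$, large compared with $\operatorname{diam}S$, such that $|\nu(x)-\mathbf n|<1/4$ and
$$\Gamma(x)=\{y\in B(x,r_0):(y-x)\cdot\mathbf n>|y-x|/2\}\subset\Omega\qquad\text{for }x\in S .$$
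For type W the opposite cones also lie in $\Omega$. In case (i), either $S\cap\Sigma_2=\emptyset$, or all these cones lie in a neighbourhood of $S$ in which $K$ is a Lipschitz graph.

**(3)** There is a linear map $\Pi:\mathcal V(\Omega)\to\mathcal V(\Omega)$ with $|\tau\Pi u|\le C|\lambda(u)|$ q.e. on $S$, defined as follows. In case (ii), or if $S\cap\Sigma_2=\emptyset$, it is the identity. Otherwise, let $\zeta$ be a cut-off function equal to $1$ near $S$, and let $\Omega^+$ be the side of the graph containing the cones $\Gamma(x)$. For type P put $\Pi u=\zeta u\mathbf 1_{\Omega^+}$. For type W put $\Pi u=\zeta(u-\tilde u)$, where $\tilde u\in H^m(\mathbb R^N)$ is a linear extension of $u|_{\Omega^+}$.

**(4)** For $u$ in a countable dense subset of $\mathcal V(\Omega)$ and $v=\Pi u$, the function $\tau v$ is continuous on $S$, and $(\omega_v+e_v)(x,t)$ converges uniformly on $S$ as $t\to0$. By Lemma 4.3 the limit is at most $C|\tau v(x)|$.

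Near $S$, the union of the cones $\Gamma(x)$ is a Lipschitz domain $U\subset\Omega$. Let $g_u\in H^1(\mathbb R^N)$ be a bounded linear extension of $D^{m-1}u|_U$. Then $g_u=\tau_+u\,\nu^{m-1}$ q.e. on $S$. By (1), the map $u\mapsto\tau_+u$ is compact from $H^m(U)$ to $L^2(\sigma)$. For type W the same holds for $\tau_-u$.

### 7.2 A limit of the right size

**Lemma 7.1.** *For each term as above there are sets $\Omega_n\to\Omega$, obtained by modifying $\Omega$ in small balls centred on $S$, such that $Q|_{\mathcal V(\Omega_n)}\to(Q+F')|_{\mathcal V(\Omega)}$, where*
$$F'(u)=\int h\,\lambda(u)^2d\sigma,\qquad c\le h\le C .$$
*The constant $c>0$ does not change when $\sigma$ is multiplied by a positive number.*

**Proof.** *Step 1. The sets.* By the Vitali–Besicovitch theorem, choose finitely many disjoint balls $B_i=B(x_i,\rho_i)$, with $x_i\in S$, $\rho_i\le1/n$ and $\sigma(\partial B_i)=0$, covering $S$ up to $\sigma$-measure $1/n$. Put $w_i=\sigma(B_i)>0$.

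By (1) there are numbers $\delta_n\to0$ such that $\int g^2d\sigma\le\delta_n\int|\nabla g|^2$ for all $g\in H^1_0(2B_i)$. In particular $w_i\le C\delta_n\rho_i^{N-2}$. Define $r_i$ by
$$r_i=w_i\quad(N=3),\qquad1/\log(\rho_i/r_i)=w_i\quad(N=2).$$
Then $\max_ir_i/\rho_i\to0$.

For type P, remove from $\Omega$ the points $z_i=x_i+r_i\mathbf n$. For type W, add to $\Omega$ the punctured balls $B(x_i,r_i)\setminus\{x_i\}$. In both cases $\Omega_n\to\Omega$. Pass to a subsequence, and let $F'$ be the limit given by Theorem 5.1. Its domain is contained in $\mathcal V(\Omega)$.

*Step 2. The lower bound.* Let $u_n$ be a recovery sequence for $u$, with $F'(u)<\infty$. Let $\xi_i$ and $\xi_i'$ be the means of $D^{m-1}u_n$ over $\Gamma(x_i)\cap B_i$ and over $\Gamma(x_i)\cap B(x_i,2r_i)$. By Poincaré's inequality and the choice of $\delta_n$,
$$\sum_i\int_{B_i}|g_{u_n}-\xi_i|^2d\sigma\le C\delta_n\|\nabla g_{u_n}\|_2^2\to0 .$$
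Hence $\sum\xi_i\mathbf 1_{B_i}\to\tau_+u\,\nu^{m-1}$ in $L^2(\sigma)$.

Poincaré's inequality on dyadic pieces of the cone, followed by the Cauchy–Schwarz inequality, gives
$$w_i|\xi_i-\xi_i'|^2\le C\int_{B_i}|D^mu_n|^2 .\tag{7.1}$$
Note also that $w_i\le Cr_i^{N-2}$.

For type P, $D^{m-2}u_n$ vanishes at $x_i$ and at $z_i$. So (4.1) gives $r_i^{N-2}|\xi_i'\cdot\mathbf n|^2\le C\int_{B_i}|D^mu_n|^2$. Therefore (7.1) also holds with $w_i|\xi_i\cdot\mathbf n|^2$ on the left.

For type W, $u_n\in H^m(B(x_i,r_i))$, and this ball connects the two opposite cones. Therefore (7.1) holds with $w_i|\xi_i-\xi_i^-|^2$ on the left, where $\xi_i^-$ is the mean over the part of the opposite cone in $B_i$.

Sum over $i$ and use Theorem 5.1(b), recalling that $|S|=0$. In both cases we get
$$c\int\lambda(u)^2d\sigma\le F'(u).$$

*Step 3. The upper bound.* Choose radial functions $\chi_i\in C_c^\infty(B_i)$, with $0\le\chi_i\le1$ and $\chi_i=1$ on $B(x_i,2r_i)$, such that
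$$|D^j\chi_i(y)|\le C\kappa_i(|y-x_i|)\,|y-x_i|^{-j},\qquad1\le j\le m .$$
Here $\kappa_i=\mathbf 1_{[2r_i,4r_i]}$ if $N=3$, and $\kappa_i=w_i\mathbf 1_{[2r_i,\rho_i]}$ if $N=2$. In the latter case $\chi_i$ is a smooth function of $\log|y-x_i|$. In both cases $\int\kappa_i(t)^2t^{N-3}dt\le Cw_i$.

Let $u$ belong to the dense set in (4), and put $v=\Pi u$ and $u_n=u-\sum\chi_iv$. For type P, $u_n$ vanishes near the points $z_i$. For type W, $u_n=\tilde u$ in the balls $B(x_i,2r_i)$. Thus $u_n\in\mathcal V(\Omega_n)$.

Lemma 4.1(i), applied on dyadic annuli, gives
$$\|\chi_iv\|^2\le2\int_{B_i}|D^mv|^2+Cw_i\sup_{t\le4\rho_i}(\omega_v+e_v)(x_i,t)^2 .$$
By (3) and (4), $\limsup\|\sum\chi_iv\|^2\le C\int\lambda(u)^2d\sigma$. The measure of $\bigcup B_i$ tends to zero, so $u_n\to u$ in $L^2$ and $Q(u,\sum\chi_iv)\to0$. Hence
$$F'(u)\le C\int\lambda(u)^2d\sigma .$$
By lower semicontinuity, this holds for all $u\in\mathcal V(\Omega)$.

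*Step 4. The density $h$.* By the two bounds, $F'$ is represented by a bounded positive operator on the closure of $\{\lambda(u)\}$ in $L^2(\sigma)$. This closure is invariant under multiplication by continuous functions, so it equals $L^2(\sigma|_{S'})$ for some Borel set $S'$. By Theorem 5.1(a), the operator commutes with these multiplications. Hence it is the multiplication by a function $h$ with $c\le h\le C$. Outside $S'$ we may put $h=c$. $\square$

### 7.3 Adjusting the coefficients

Consider a sum of $J$ terms $\int\lambda_j(u)^2d\sigma_j$. Apply Lemma 7.1 to a large multiple of each $\sigma_j$. We obtain $J$ sequences of modifications, with limits $\int h_j\lambda_j(u)^2d\sigma_j$, where the $h_j$ are bounded and $h_j\ge J$. Put $\sigma=\sum\sigma_j$.

Let $E_1,\dots,E_J$ be disjoint compact sets whose boundaries are $\sigma$-null. From the $j$-th sequence, perform only the modifications centred in $E_j$. Let $F''$ be a limit of the resulting problems. Its domain is contained in $\mathcal V(\Omega)$, and Step 3 above gives
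$$F''(u)\le C\sum_j\int_{E_j}\lambda_j(u)^2d\sigma_j .$$
So the measures associated with $F''$ are carried by the interiors of the sets $E_j$. By Theorem 5.1(c),
$$F''(u)=\sum_j\int_{E_j}h_j\,\lambda_j(u)^2d\sigma_j ,\tag{7.2}$$
and $Q+F''$ is attainable.

The measure $\sigma$ has no atoms, because points are polar. Moreover $\sum1/h_j\le1$. Split the cubes of finer and finer grids in the proportions given by the means of the functions $1/h_j$, and use the regularity of $\sigma$. This yields families $E_1^l,\dots,E_J^l$ as above such that
$$\mathbf 1_{E_j^l}\to1/h_j\quad\text{weakly* in }L^\infty(\sigma)\text{ as }l\to\infty .$$

Each map $\lambda_j:\mathcal V(\Omega)\to L^2(\sigma_j)$ is compact. Hence, along every weakly convergent sequence $u_l\rightharpoonup u$, the values of the corresponding forms (7.2) converge to $\sum_j\int\lambda_j(u)^2d\sigma_j$. The sum of $Q$ and this term is therefore attainable. This proves Theorem 3.2. $\square$

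## References

[1] D.R. Adams, L.I. Hedberg, *Function Spaces and Potential Theory*, Springer, Berlin, 1996.

[2] J.M. Arrieta, F. Ferraresso, P.D. Lamberti, Boundary homogenization for a triharmonic intermediate problem, arXiv:1606.02961.

[3] J.M. Arrieta, P.D. Lamberti, Higher order elliptic operators on variable domains. Stability results and boundary oscillations for intermediate problems, J. Differential Equations 263 (2017); arXiv:1502.04373.

[4] I. Babuška, The theory of small changes in the domain of existence in the theory of partial differential equations and its applications, in: Differential Equations and Their Applications (Prague, 1962), Academic Press, New York, 1963, 13–26.

[5] B. Bojarski, Remarks on Sobolev imbedding inequalities, in: Complex Analysis (Joensuu, 1987), Lecture Notes in Math. 1351, Springer, 1988, 52–68.

[6] D. Bucur, E. Feireisl, Š. Nečasová, Boundary behavior of viscous fluids: influence of wall roughness and friction-driven boundary conditions, Arch. Ration. Mech. Anal. 197 (2010), 117–138.

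[7] D. Cioranescu, F. Murat, Un terme étrange venu d'ailleurs, Collège de France Seminar II, Res. Notes in Math. 60, Pitman, 1982, 98–138.

[8] G. Dal Maso, *An Introduction to Γ-Convergence*, Birkhäuser, Boston, 1993.

[9] G. Dal Maso, A. Defranceschi, E. Vitali, Integral representation for a class of $C^1$-convex functionals, J. Math. Pures Appl. 73 (1994), 1–46.

[10] G. Dal Maso, A. Malusa, Approximation of relaxed Dirichlet problems by boundary value problems in perforated domains, Proc. Roy. Soc. Edinburgh Sect. A 125 (1995), 99–114.

[11] G. Dal Maso, U. Mosco, Wiener's criterion and Γ-convergence, Appl. Math. Optim. 15 (1987), 15–63.

[12] G. Dal Maso, I.V. Skrypnik, Asymptotic behaviour of nonlinear elliptic higher order equations in perforated domains, J. Anal. Math. 79 (1999), 63–112.

[13] A. Damlamian, Le problème de la passoire de Neumann, Rend. Sem. Mat. Univ. Politec. Torino 43 (1985), 427–450.

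[14] F. Ferraresso, On the spectral instability for weak intermediate triharmonic problems, arXiv:2201.07636.

[15] F. Ferraresso, P.D. Lamberti, On a Babuška paradox for polyharmonic operators: spectral stability and boundary homogenization for intermediate problems, arXiv:1911.10965.

[16] L.I. Hedberg, Spectral synthesis in Sobolev spaces, and uniqueness of solutions of the Dirichlet problem, Acta Math. 147 (1981), 237–264.

[17] E.Ya. Khruslov, The first boundary value problem in domains with a complicated boundary for higher order equations, Math. USSR-Sb. 32 (1977), 535–549.

[18] V.G. Maz'ya, S.A. Nazarov, Paradoxes of limit passage in solutions of boundary value problems involving the approximation of smooth domains by polygonal domains, Math. USSR-Izv. 29 (1987), 511–533.

[19] H. Whitney, On ideals of differentiable functions, Amer. J. Math. 70 (1948), 635–658.
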